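\documentclass{scrartcl}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\proofof}[1]{\noindent\textbf{Proof#1.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries When over-parametrized deep neural networks do not
generalize: fixed designs and a critical dimension}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
Kohler and Krzy\.zak proved that an over-parametrized deep sigmoidal network
trained by gradient descent has expected $L_2$ error at least $1/6$ for a
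discrete design which changes with the sample size $n$. We study fixed
distributions, for networks of depth $L$ with initial weights uniform on
$[-n^\beta,n^\beta]$, polynomially many gradient steps and sufficiently large
polynomial width. If $\beta Ld>1$, then for every design with a density on
$[0,1]^d$ the $L_2$ error is, with probability tending to one, at least a
fixed multiple of the noise variance. For an arbitrary design and noisy
responses there is a sharp threshold: the truncated estimate is consistent if
the dimension of the design is below $1/(\beta L)$ and inconsistent if it is
above. For the original parameters of Kohler and Krzy\.zak we obtain
inconsistency for all square integrable densities, and a single distribution
with responses $\pm1$ for which the expected $L_2$ error grows at least
linearly in $n$.

\section{Introduction}\label{se1}

Neural networks are often trained until they reproduce noisy data almost
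exactly. Whether this harms their predictions can be made precise in
nonparametric regression. Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be independent
and identically distributed with values in $\R^d\times\R$, and write $\mu$ for
the distribution of $X$, which is called the design. An estimate $m_n$ of
$m(x)=\EXP\{Y|X=x\}$, computed from $(X_1,Y_1),\dots,(X_n,Y_n)$, is judged by
its $L_2$ error
\[
\int|m_n(x)-m(x)|^2\mu(dx),
\]
cf.\ Gy\"orfi et al.\ (2002).

Kohler and Krzy\.zak (2019) considered a linear combination of polynomially
many deep networks with the logistic activation function, in which all weights
are learned by gradient descent. They showed that it nearly minimizes the
empirical risk if distinct design points are at least $(n+1)^{-3}$ apart. They
also showed that any estimate with this property has expected $L_2$ error at
least $1/6$, for large $n$, if $X$ is uniform on $n$ suitable points and $Y$ is
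a random sign. This distribution depends on $n$, so the result leaves open
whether the network is inconsistent for any fixed distribution. For designs
with a density the question cannot be decided from the training error, since
Belkin, Rakhlin and Tsybakov (2019) constructed interpolating estimates with
optimal rates of convergence.

Lower bounds for fixed designs are known for related estimates. Rakhlin and
Zhai (2019) proved inconsistency of interpolation with the Laplace kernel, and
Buchholz (2022) treated a range of Sobolev kernels. Haas et al.\ (2023)
extended this to overfitting estimates with moderate Sobolev norm and to the
kernels of infinitely wide ReLU networks on spheres, and Karhadkar et al.\
(2026) to approximately norm minimizing interpolants in $W^{k,p}$. These
results assume a design density which is bounded away from zero and infinity.
Li, Zhang and Lin (2023) excluded polynomial rates for a class of kernel
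interpolants and for wide two-layer networks on spheres, and Lai et al.\ (2023)
analyzed wide two-layer ReLU networks for equidistant univariate data. In the
opposite direction, Drews and Kohler (2022) obtained universal consistency of
over-parametrized sigmoidal networks from a special initialization and a short
training time.

The present article determines, up to one borderline case, for which designs
sufficiently wide networks of Kohler and Krzy\.zak fail on noisy data. If the
initial weights have size $n^\beta$ and the depth is $L$, the critical
dimension of the design is $1/(\beta L)$. No density, regularity or separation
of the design is needed for this. If $\beta Ld>1$ and the design has any
density, the error is at least a constant times the noise variance, with a
constant that does not depend on the distribution. For the original estimate we
also replace the bound $1/6$ by a bound of order $n$, attained by one fixed
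distribution.

As in Jacot, Gabriel and Hongler (2018) and Chizat, Oyallon and Bach (2019), we
compare the network with a linear estimate. For long training times this is
usually done by means of the smallest eigenvalue of a Gram matrix, which is not
under control for general designs. We use instead the smoothness of the network
in its weights, through a local polynomial argument of the kind known from
sampling inequalities (Narcowich, Ward and Wendland (2005)). The idea of
collecting error near isolated sample points is taken from Rakhlin and Zhai
(2019). Harmonic analysis of ridge functions is a standard tool, see, e.g.,
Bach (2017), and Belkin (2018) observed that smooth kernels can fit only little
in polynomially many gradient steps.

We use the following notation. The Euclidean norm is $\|\cdot\|$, the closed
ball with center $x$ and radius $r$ is $S_r(x)$, and $\delta_x$ is the Dirac
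measure. A hat denotes the Fourier transform. The letters $c$ and $C$ stand for
positive constants which may change from line to line. They depend only on $d$,
on the parameters $k_0$ and $L$ below, and on quantities shown as subscripts.
The meaning of ``$n$ large'' may depend on all fixed quantities, including the
distribution of $(X,Y)$.

Section \ref{se2} describes the estimate, Section \ref{se3} states the results,
and Section \ref{se4} contains the proofs.

\section{The over-parametrized neural network estimate}\label{se2}

Let $\sigma(x)=1/(1+e^{-x})$ and fix $k_0\ge1$, $L\ge2$ and $\beta>0$. A neuron
applies $\sigma$ to an affine function of the preceding layer; the constant
term of this function is its bias. Let $\varphi_\theta:\R^d\to[0,1]$ be the
fully connected network with $k_0$ neurons in each of the layers
$1,\dots,L-1$ and one neuron in layer $L$. Its weight vector $\theta$ has
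\[
D=(L-2)(k_0^2+k_0)+k_0(d+2)+1
\]
components. For $\bc=(a_0,\dots,a_{k_n},\theta_1,\dots,\theta_{k_n})$ put
\[
f_\bc(x)=a_0+\sum_{l=1}^{k_n}a_l\,\varphi_{\theta_l}(x),
\qquad
F_n(\bc)=\frac1n\sum_{i=1}^n|f_\bc(X_i)-Y_i|^2 .
\]
Initially all $a_l^{(0)}$ are zero, and the $\theta_l^{(0)}$ are uniform on
$[-n^\beta,n^\beta]^D$, independent of each other and of the data. The estimate
is
\[
m_n=f_{\bc^{(t_n)}},\qquad\mbox{where}\qquad
\bc^{(t+1)}=\bc^{(t)}-\lambda_n(\nabla_\bc F_n)(\bc^{(t)}).
\]
Throughout we assume that, for some $c_1$,
\begin{equation}\label{dist}
X\in[0,1]^d\quad\mbox{and}\quad\EXP\{Y^2|X\}\le c_1\quad\mbox{a.s.},
\end{equation}
and that, for some $c_2$ and all large $n$,
\begin{equation}\label{par}
k_n\ge n^{3\beta L+13},\qquad\lambda_nk_n\le\frac18,\qquad
\lambda_nk_nt_n\ge n^{\beta L+5},\qquad k_n+t_n\le n^{c_2}.
\end{equation}
Two of our theorems need, in addition, one of the following two conditions.
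The first concerns only the parameters of the estimate, the second only the
design.
\begin{itemize}
\item[(W)] $k_n\ge(n+\lambda_nt_n)^{20\beta(L+1)D+20}$ for all large $n$.
\item[(S)] For some $\epsilon>0$, the probability that
$0<\|X_i-X_j\|<n^{\epsilon-\beta L}$ for some $i,j\le n$ tends to zero.
\end{itemize}
The estimate of Kohler and Krzy\.zak (2019) is the special case
\begin{equation}\label{KK}
\beta=4,\quad k_0\ge2d,\quad k_n=n^{5D+2},\quad
\lambda_n=n^{-(8D+16L+7)},\quad t_n=2n^2/\lambda_n .
\end{equation}
It satisfies (\ref{par}), because here $5D+2\ge30L-23\ge12L+13$.

\section{Main results}\label{se3}

We begin with designs which have a density. No smoothness of $m$ is required,
and the noise may depend on $X$.

\begin{theorem}\label{th1}
There is a constant $c_3>0$, depending only on $d$, $k_0$ and $L$, with the
following property. Let $\beta Ld>1$, let $X$ have a Lebesgue density, and
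assume (W) or (S). Then
\[
\PROB\left\{\int|m_n(x)-m(x)|^2\mu(dx)\ge c_3\cdot\EXP|Y-m(X)|^2\right\}
\to1\qquad(n\to\infty).
\]
\end{theorem}

To describe general designs we use the dimension
\[
\dim\mu=\inf\Big\{s\ge0\,:\,
\lim_{r\to0}\mu\{x:\mu(S_r(x))<r^s\}=0\Big\},
\]
a variant of the capacity of Ledrappier (1981). It lies in $[0,d]$, by
(\ref{cover}) below. It equals $d$ if $\mu$ has a density, $0$ if $\mu$ is
discrete, and $s$ if $\log\mu(S_r(x))/\log r\to s$ as $r\to0$ for $\mu$-almost
all $x$.

\begin{theorem}\label{th2}
Let $\mu$ be arbitrary and assume (W) or (S).

\noindent\textbf{a)} If $\dim\mu<1/(\beta L)$, then
\[
\lim_{n\to\infty}\EXP\int\min\{1,|m_n(x)-m(x)|^2\}\,\mu(dx)=0 .
\]
\textbf{b)} If $\dim\mu>1/(\beta L)$ and $\Var\{Y|X\}>0$ a.s., then
\[
\limsup_{n\to\infty}\EXP\int\min\{1,|m_n(x)-m(x)|^2\}\,\mu(dx)>0 .
\]
\end{theorem}

\noindent\textbf{Remark 1.}
Truncate $m_n$ at a fixed height larger than $\sqrt{c_1}$. Since
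$|m|\le\sqrt{c_1}$, the expected $L_2$ error of the truncated estimate tends to
zero in case a). In case b) neither $m_n$ nor its truncation is consistent, even
in probability. In particular, under (W) and $\beta Ld<1$ the truncated estimate
is consistent for every distribution satisfying (\ref{dist}).
\medskip

Without truncation the error can diverge, even for a design of dimension zero.
The next result needs neither (W) nor (S).

\begin{theorem}\label{th3}
Let $\beta L\ge1$. There are a discrete distribution of $(X,Y)$, which does not
depend on $n$ and satisfies $X\in[0,1]^d$, $Y\in\{-1,1\}$ and $m=0$, and a
constant $c_4>0$ such that for all large $n$
\[
\EXP\int|m_n(x)-m(x)|^2\mu(dx)\ge c_4\cdot n .
\]
\end{theorem}

\begin{corollary}\label{co1}
Let $m_n$ be the estimate of Kohler and Krzy\.zak (2019), given by (\ref{KK}).

\noindent\textbf{a)} The conclusion of Theorem \ref{th1} holds whenever $X$ has
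a density in $L_q$ for some $q>4Ld/(4Ld-1)$. This includes all square
integrable densities.

\noindent\textbf{b)} The lower bound $1/6$ for the maximal expected $L_2$ error
in their Corollary 1 (with $c_1\ge1$) can be replaced by $c_4\cdot n$.
\end{corollary}

\proofof{} In a) we may assume $q\le2$. Young's convolution inequality gives
$\PROB\{\|X_1-X_2\|\le r\}=O(r^{2d(1-1/q)})$. Since $4L\cdot2d(1-1/q)>2$, the
union bound yields (S), and Theorem \ref{th1} applies. Their class consists of
the distributions satisfying (\ref{dist}) with a H\"older smooth $m$. It
contains the distribution of Theorem \ref{th3}, which proves b). \eop

\noindent\textbf{Remark 2.}
The case $\dim\mu=1/(\beta L)$ is not decided here. Also, the exponent in (W)
is larger than the one in (\ref{KK}). For the exact parameters (\ref{KK}),
Theorems \ref{th1} and \ref{th2} are therefore proved only under (S). This
condition holds, in particular, whenever the separation $(n+1)^{-3}$ required by
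Kohler and Krzy\.zak has probability tending to one. We have not tried to
optimize $c_3$, $c_4$ or the exponents in (\ref{par}) and (W).

\section{Proofs}\label{se4}

In all proofs $n$ is large. We abbreviate
\[
B=n^\beta,\quad k=k_n,\quad\eta=\frac{2\lambda_nk}{n},\quad\tau=\eta t_n,
\quad\vartheta=\frac1{n\tau},\quad\epsilon_0=\frac1{20(D+2)},\quad
h=B^{-L}k^{-\epsilon_0}.
\]
By (\ref{par}) we have $\eta\le1/(4n)$ and $\tau\ge B^Ln^4$, and $\tau$ is
bounded by a power of $n$. Put
\[
\Phi(x)=k^{-1/2}\big(1,\varphi_{\theta_1^{(0)}}(x),\dots,
\varphi_{\theta_k^{(0)}}(x)\big)^T,\qquad K(x,z)=\Phi(x)^T\Phi(z)\in[0,2].
\]
The letter $u$ denotes a finitely supported signed measure on $[0,1]^d$. We
write $|u|_1$ for its total variation and $u(g)=\int g\,du$. With $\theta$
uniform on $[-B,B]^D$ we define
\[
\|u\|_*^2=\EXP|u(\varphi_\theta)|^2,\qquad\|u\|_K=\|u(\Phi)\|,\qquad
N(u)=\|u\|_*+\vartheta|u|_1 ,
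\]
and we also use the seminorm
\[
[u]=\sup_{\theta\in[-B-h,B+h]^D}
\Big(|u(\varphi_\theta)|+B^{-L}\|u(\nabla_\theta\varphi_\theta)\|\Big).
\]

\subsection{Auxiliary results on the initial network}

\begin{lemma}\label{le1}
On $[-2B,2B]^D\times[0,1]^d$ every partial derivative of order $q$ of
$(\theta,x)\mapsto\varphi_\theta(x)$ is bounded by $C_qB^{Lq}$. In particular
$[u]\le C|u|_1$. Moreover, for $x,z\in[0,1]^d$,
\begin{equation}\label{incr}
\|\delta_x-\delta_z\|_*^2\le C\|x-z\|\qquad\mbox{and}\qquad
\EXP|\partial^2_{x^{(1)}}\varphi_\theta(x)|^2\le CB^{3L}.
\end{equation}
\end{lemma}

\proofof{} All derivatives of $\sigma$ are bounded. By induction and the chain
rule, the derivatives of order $q\ge1$ of the input of a neuron in layer $s$ are
bounded by $C_qB^{(s-1)q+1}$, and those of its output by $C_qB^{sq}$.

Write such a neuron as $y=\sigma(g+b)$, where the bias $b$ is independent of
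$g$, and let primes denote derivatives in $x$ along a fixed unit vector. Since
$\sigma'$ and $\sigma''$ are integrable, integration over $b$ gives
\[
\EXP|y'|\le\frac CB\,\EXP|g'|,\qquad
\EXP|y''|\le\frac CB\big(\EXP|g'|^2+\EXP|g''|\big).
\]
By induction on $s$ we get first $\EXP|g'|\le CB$ and $\EXP|y'|\le C$. Using
$|g'|\le CB^s$ we then get $\EXP|y''|\le CB^s$. Together with
$0\le y\le1$ and $|y''|\le CB^{2s}$ this implies (\ref{incr}). \eop

The next lemma shows that the network resolves all scales above $B^{-L}$.

\begin{lemma}\label{le2}
Let $\mathcal X$ be a set of smooth functions on $\R^d$, supported in a common
ball, whose derivatives of each fixed order are uniformly bounded. Let
$\epsilon>0$. For large $n$ the following holds. If
$n^\epsilon B^{-L}\le r\le1$ and
\begin{equation}\label{test}
\Psi(x)=\sum_j\gamma_j\,\chi_j\Big(\frac{x-z_j}r\Big)\qquad(\chi_j\in\mathcal X)
\end{equation}
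has at most $n$ summands, with disjoint supports, then for all $u$
\[
|u(\Psi)|\le C_{\mathcal X}\,\|\gamma\|\,r^{-1/2}N(u).
\]
\end{lemma}

\proofof{} In the \emph{first step of the proof} we find steep ridge functions
among the $\varphi_\theta$. Let $(w,b)$ be the weights and the bias of the first
neuron of layer $1$. Consider the following event.
\begin{itemize}
\item Every neuron which is not the first of its layer has bias at most $-B/2$,
and the absolute values of its other weights sum to at most $B/4$.
\item For $s=2,\dots,L$, the first neuron of layer $s$ gives a weight
$A_s\in[B/2,B]$ to the first neuron of layer $s-1$, and has bias $-A_sb_s$ with
$b_s\in[1/3,2/3]$.
\end{itemize}
This event is independent of $(w,b)$, and its probability is a positive
constant. On it
\[
|\varphi_\theta(x)-\psi_L(w^Tx+b)|\le CB^Le^{-B/4}\qquad(x\in[0,1]^d),
\]
where $\psi_1=\sigma$ and $\psi_s=\sigma(A_s(\psi_{s-1}-b_s))$. Each $\psi_s$
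is increasing, and its range contains $[0.1,0.9]$. On the interval
$I_s=\psi_s^{-1}([0.1,0.9])$ we have $|\psi_{s-1}-b_s|\le C/B$, so
$I_s\subseteq I_{s-1}$. From $\psi_s'=A_s\psi_s(1-\psi_s)\psi_{s-1}'$ we get
$\psi_L'\ge cB^{L-1}$ on $I_L$. Thus $\psi_L'\ge0$ has integral at most $1$ over
$\R$ and integral $0.8$ over an interval of length at most $CB^{1-L}$. Hence
\[
|\widehat{\psi_L'}(t)|\ge1/2\qquad\mbox{for }|t|\le cB^{L-1}.
\]

In the \emph{second step of the proof} we show
\begin{equation}\label{fourier}
\int_{\|\xi\|\le cB^L}|\hat u(\xi)|^2(1+\|\xi\|)^{-d-1}d\xi\le CN(u)^2 .
\end{equation}
Assume first $u(1)=0$, and let $\|w\|\le B/(2\sqrt d)$. The function
$b\mapsto\int\psi_L(w^Tx+b)\,u(dx)$ is bounded by $CB^Le^{-|b|/2}|u|_1$ for
$|b|\ge B$. Its Fourier transform has modulus
$|\widehat{\psi_L'}(t)|\,|\hat u(tw)|/|t|$. Terms of order $e^{-cB}$ are smaller
than $\vartheta$. So the first step, Plancherel's theorem and the substitution
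$\xi=tw$ give
\begin{align*}
CN(u)^2&\ge B^{-d-1}\int_{\|w\|\le B/(2\sqrt d)}\int_0^{cB^{L-1}}
|\hat u(tw)|^2\,t^{-2}\,dt\,dw\\
&=B^{-d-1}\int|\hat u(\xi)|^2
\int_{\{2\sqrt d\|\xi\|/B\le t\le cB^{L-1}\}}t^{-d-2}\,dt\,d\xi .
\end{align*}
This implies (\ref{fourier}), with a smaller $c$. For general $u$, note that
with a constant probability the last neuron has bias at least $B/2$ and other
weights of total absolute value at most $B/4$. Then
$\varphi_\theta\ge1-e^{-B/4}$. Therefore $|u(1)|\le CN(u)$, and we apply the
first case to $u-u(1)\delta_0$.

In the \emph{third step of the proof} we insert $\Psi$. Since the supports are
disjoint, each derivative of $\Psi(r\,\cdot)$ of order at most $d+1$ has $L_2$
norm at most $C_{\mathcal X}\|\gamma\|$. By scaling,
\[
\int|\hat\Psi(\xi)|^2(1+\|\xi\|)^{d+1}d\xi\le C_{\mathcal X}\|\gamma\|^2/r .
\]
The $\hat\chi_j$ decay faster than any power and $rB^L\ge n^\epsilon$, so
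$\int_{\|\xi\|>cB^L}|\hat\Psi(\xi)|\,d\xi\le\vartheta\|\gamma\|$. Now write
$u(\Psi)$ by Fourier inversion. Use (\ref{fourier}) and the Cauchy--Schwarz
inequality for $\|\xi\|\le cB^L$, and $|\hat u|\le|u|_1$ elsewhere. \eop

\begin{lemma}\label{le3}
With probability tending to one the initial weights are such that all $u$ with
at most $n+1$ atoms satisfy
\begin{equation}\label{conc}
\big|\,\|u\|_K^2-\|u\|_*^2\,\big|
\le\frac12\|u\|_*^2+\frac{n^2}k[u]^2+\vartheta^2|u|_1^2 .
\end{equation}
\end{lemma}

\proofof{} For fixed $u$ the $k$ variables $|u(\varphi_{\theta_l^{(0)}})|^2$ are
independent, lie in $[0,[u]^2]$ and have mean $\|u\|_*^2$. By Bernstein's
inequality, their average differs from the mean by more than
$\|u\|_*^2/2+n^2[u]^2/(2k)$ with probability at most $2e^{-n^2/10}$. The
remaining term of $\|u\|_K^2$ is $u(1)^2/k$. It is at most $4[u]^2/k$, because
$\varphi_\theta=1/2$ for $\theta=0$.

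By homogeneity let $|u|_1=1$. By Lemma \ref{le1}, the quantities $\|u\|_K^2$,
$\|u\|_*^2$ and $[u]^2$ are Lipschitz functions of the masses and positions of
the atoms, with constants bounded by a power of $n$. So there is a net of
cardinality $\exp(O(n\log n))$ which approximates them up to $\vartheta^2/4$.
The union bound over this net gives the assertion. \eop

\begin{lemma}\label{le4}
Under (W) we have $[u]\le k^{1/20}N(u)$ for all $u$.
\end{lemma}

\proofof{} Put $G(\theta)=u(\varphi_\theta)$ and $q=3/\epsilon_0$. Every point
of $[-B-h,B+h]^D$ lies in the concentric threefold enlargement $3Q$ of a cube
$Q\subseteq[-B,B]^D$ of side length $h$. Let $T$ be the Taylor polynomial of $G$
of degree $q-1$ at the center of $Q$. By Lemma \ref{le1}, on $3Q$
\[
|G-T|+h\|\nabla G-\nabla T\|\le C(B^Lh)^q|u|_1=Ck^{-3}|u|_1\le C\vartheta|u|_1,
\]
since $1/\vartheta=2\lambda_nt_nk\le2k^2$. All norms on the polynomials of
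degree less than $q$ are equivalent. Hence, by scaling, on $3Q$
\[
|T|+h\|\nabla T\|\le C\Big(h^{-D}\int_QT^2\Big)^{1/2}
\le C(B/h)^{D/2}\|u\|_*+C\vartheta|u|_1 .
\]
Consequently
$[u]\le Ck^{\epsilon_0}(B/h)^{D/2}N(u)=CB^{(L+1)D/2}k^{1/40}N(u)$, and (W)
completes the proof. \eop

\subsection{Comparison with a linear estimate}

Let $\bK=(K(X_i,X_j))_{i,j\le n}$. The eigenvalues of $\eta\bK$ lie in $[0,1]$,
and this remains true for $n+1$ points. For $y\in\R^n$ write
$\langle y\rangle=\sum_iy_i\delta_{X_i}$. Define
\[
w_t(x)=\eta\sum_{s=0}^{t-1}(I-\eta\bK)^s\big(K(X_i,x)\big)_{i\le n},\qquad
u_{x,t}=\delta_x-\langle w_t(x)\rangle .
\]
Let $W_1(x),\dots,W_n(x)$ be the components of $w_{t_n}(x)$, and put
\[
u_x=u_{x,t_n},\qquad g_n(x)=\sum_{i=1}^nW_i(x)Y_i .
\]
This is the result of gradient descent with frozen $\theta_l$: it arises from
$g=0$ by $t_n$ steps $g\mapsto g-\eta\sum_i(g(X_i)-Y_i)K(X_i,\cdot)$. The
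weights $W_i$ do not depend on the responses.

For $t\ge1$ and $\omega,y\in\R^n$ we have
\begin{gather}
\|u_{x,t}\|_K^2\le\|\delta_x-\langle\omega\rangle\|_K^2
+\frac{\|\omega\|^2}{\eta t},\qquad\|w_t(x)\|^2\le2\eta t,\label{lin1}\\
\eta\sum_{s\ge0}\|\langle(I-\eta\bK)^sy\rangle\|_K^2\le\|y\|^2 .\label{lin2}
\end{gather}
To see this, let $\sum_i\omega_i^*\Phi(X_i)$ be the orthogonal projection of
$\Phi(x)$ on the span of the $\Phi(X_i)$. Then
$w_t(x)=(I-(I-\eta\bK)^t)\omega^*$ and $\omega^{*T}\bK\omega^*\le2$, and
$\|\delta_x-\langle\omega\rangle\|_K^2$ equals
$(\omega-\omega^*)^T\bK(\omega-\omega^*)$ up to a constant. In an eigenbasis of
$\bK$ the three claims reduce to the inequalities
\[
z(1-\eta z)^{2t}\le\frac z{1+\eta tz}
=\min_a\Big(z(a-1)^2+\frac{a^2}{\eta t}\Big),
\]
$(1-(1-\eta z)^t)^2\le\eta tz$ and $\eta z\sum_s(1-\eta z)^{2s}\le1$, which hold
for $0\le\eta z\le1$. From (\ref{lin1}) we get in particular
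\begin{equation}\label{lin3}
\|u_{x,t}\|_K^2\le2\quad\mbox{and}\quad
\vartheta^2|u_{x,t}|_1^2\le C/\tau\qquad(0\le t\le t_n).
\end{equation}

Call $y\in\R^n$ compatible if $X_i=X_j$ implies $y_i=y_j$. The matrix
$I-\eta\bK$ maps compatible vectors to compatible vectors.

\begin{lemma}\label{le5}
Let $\sum_iY_i^2\le n^2$. Let $P,R\ge1$ be such that
\begin{equation}\label{PR}
[u_{x,t}]\le P\qquad\mbox{and}\qquad
\eta\sum_{s<t_n}[\langle(I-\eta\bK)^sy\rangle]\le R\|y\|
\end{equation}
for all $x\in[0,1]^d$, $t\le t_n$ and compatible $y$. Assume
\[
\Xi:=PB^{2L}(nR)^3/k^2\le1\qquad\mbox{and}\qquad4B^L(nR)^2/k^2\le h .
\]
Then $|m_n(x)-g_n(x)|\le24\,\Xi$ for all $x\in[0,1]^d$.
\end{lemma}

\proofof{} Replace each $Y_i$ by the mean of the responses observed at $X_i$.
This changes neither $m_n$ nor $g_n$ and does not increase $\sum_iY_i^2$. So we
may assume that $(Y_i)_i$ is compatible. Put $f_t=f_{\bc^{(t)}}$,
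$e_t=(f_t(X_i)-Y_i)_i$, $\nu_t=\langle e_t\rangle$ and
$\ell_t=\eta\sum_{s<t}[\nu_s]$. A gradient step decreases $a_0$ by
$\eta\nu_t(1)/k$, and for $l\ge1$
\[
a_l^{(t+1)}=a_l^{(t)}-\frac\eta k\,\nu_t(\varphi_{\theta_l^{(t)}}),\qquad
\theta_l^{(t+1)}=\theta_l^{(t)}-\frac\eta k\,a_l^{(t)}\,
\nu_t(\nabla_\theta\varphi_{\theta_l^{(t)}}).
\]
As long as $\ell_{t+1}\le2nR$, induction on $t$ shows that the $\theta_l$ stay
in $[-B-h,B+h]^D$ and that
\[
|a_l^{(t)}|\le\frac{\ell_t}k,\qquad
\|\theta_l^{(t+1)}-\theta_l^{(t)}\|\le\eta[\nu_t]\frac{B^L\ell_t}{k^2},\qquad
\|\theta_l^{(t+1)}-\theta_l^{(0)}\|\le\frac{B^L\ell_{t+1}^2}{k^2}.
\]
Define $\zeta_t=f_{t+1}-f_t+\eta\sum_ie_{t,i}K(X_i,\cdot)$. For every $u$,
\begin{align*}
u(\zeta_t)={}&\frac\eta k\sum_{l=1}^k\Big(
\nu_t(\varphi_{\theta_l^{(0)}})\,u(\varphi_{\theta_l^{(0)}})
-\nu_t(\varphi_{\theta_l^{(t)}})\,u(\varphi_{\theta_l^{(t+1)}})\Big)\\
&+\sum_{l=1}^ka_l^{(t)}\,
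u\big(\varphi_{\theta_l^{(t+1)}}-\varphi_{\theta_l^{(t)}}\big).
\end{align*}
The mean value theorem gives
$|u(\zeta_t)|\le3\eta[\nu_t][u]B^{2L}\ell_{t+1}^2/k^2$.

We have $e_{t+1}=(I-\eta\bK)e_t+(\zeta_t(X_i))_i$. Solve this recursion, and use
(\ref{PR}) and $[\delta_{X_i}]\le C$. It follows that $\ell_t\le2nR$ implies
\[
\ell_{t+1}\le R\Big(\|e_0\|+\sum_{s<t}\|(\zeta_s(X_i))_i\|\Big)
\le R\,(n+C\sqrt n\,\Xi)\le2nR .
\]
Hence $\ell_{t_n}\le2nR$. Finally, the $t$-th power of the linear map
$g\mapsto g-\eta\sum_ig(X_i)K(X_i,\cdot)$ sends $g$ to $x\mapsto u_{x,t}(g)$.
Therefore
\[
|m_n(x)-g_n(x)|=\Big|\sum_{t<t_n}u_{x,t_n-1-t}(\zeta_t)\Big|
\le3PB^{2L}\ell_{t_n}^3/k^2\le24\,\Xi .
\]
\eop

Let $\C_n$ be the event that
\begin{equation}\label{cond}
|u|_1^2\le\Lambda\|u\|_*^2\quad\mbox{for all $u$ supported on }
\{X_1,\dots,X_n\},\qquad\mbox{where }\Lambda=B^Ln^6 .
\end{equation}
If (W) holds, let $\G_n$ be the event of Lemma \ref{le3}. Otherwise let $\G_n$
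be the intersection of that event with $\C_n$. In both cases $\G_n$ does not
involve the responses. We fix a smooth function $\chi$ which equals one on
$S_{1/4}(0)$ and vanishes outside $S_{1/3}(0)$.

\begin{lemma}\label{le6}
\textbf{a)} Under (W) or (S) we have $\PROB(\G_n)\to1$.

\noindent\textbf{b)} On $\G_n\cap\{\sum_iY_i^2\le n^2\}$, the supremum of
$|m_n-g_n|$ over $[0,1]^d$ is bounded by a deterministic null sequence.

\noindent\textbf{c)} On $\G_n$ we have, for all $\Psi$ as in Lemma \ref{le2},
$x\in[0,1]^d$ and $\omega\in\R^n$,
\[
|u_x(\Psi)|^2\le\frac{C_{\mathcal X}\|\gamma\|^2}r
\left(\|\delta_x-\langle\omega\rangle\|_*^2
+\frac{1+(\sum_i|\omega_i|)^2}{B^Ln^4}\right).
\]
\textbf{d)} There is $\alpha\in(0,1/4)$, depending only on $d$, $k_0$ and $L$,
such that for every $\epsilon>0$ and large $n$ the following holds on $\G_n$.
If $n^\epsilon B^{-L}\le r\le1$ and $X_i\notin S_r(X_j)$ for all $i\ne j$, then
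$|W_j(x)-1|\le1/2$ for all $x\in S_{\alpha r}(X_j)\cap[0,1]^d$.
\end{lemma}

\proofof{} \textbf{a)} By Lemma \ref{le3} it suffices to show
$\PROB(\C_n)\to1$ under (S), where we may assume $\epsilon<\beta L$. Suppose
that distinct sample points are at least $r=n^\epsilon B^{-L}$ apart, and let
$u$ be supported on them. Apply Lemma \ref{le2} with $\chi_j=\chi$, with the
atoms of $u$ as centers and with their signs as $\gamma_j$. This gives
$|u|_1\le C\sqrt{nB^L}(\|u\|_*+\vartheta|u|_1)$, and (\ref{cond}) follows.

\textbf{b)} We check the assumptions of Lemma \ref{le5} and show $\Xi\to0$.
Under (W), Lemma \ref{le4} and (\ref{conc}) give
$N(u)\le C(\|u\|_K+\vartheta|u|_1)$, and so
\[
[u]\le Ck^{1/20}(\|u\|_K+\vartheta|u|_1),
\]
for all $u$ with at most $n+1$ atoms. By (\ref{lin3}), (\ref{lin2}) and the
Cauchy--Schwarz inequality, (\ref{PR}) holds with $P=Ck^{1/20}$ and
$R=Ck^{1/20}\sqrt\tau$. Since $\tau\le k\lambda_nt_n$, condition (W) yields
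\[
\Xi\le\frac{CB^{2L}n^3(\lambda_nt_n)^{3/2}}{k^{3/10}}\to0,\qquad
\frac{B^L(nR)^2}{k^2h}\le\frac{CB^{2L}n^2\lambda_nt_n}{k^{9/10-\epsilon_0}}\to0 .
\]

On $\C_n$, (\ref{conc}) and $(n^2/k+\vartheta^2)\Lambda\to0$ give
$|u|_1^2\le4\Lambda\|u\|_K^2$ for $u$ supported on the sample. As
$\|\langle w_t(x)\rangle\|_K\le C$, we can take $P=C\sqrt\Lambda$. For
compatible $y\ne0$ we have $|\langle y\rangle|_1\ge\|y\|$, hence
\[
\|(I-\eta\bK)y\|\le\|y\|-\frac{\eta\|\langle y\rangle\|_K^2}{2\|y\|}
\le\|y\|-\frac{\eta\,|\langle y\rangle|_1}{8\Lambda}.
\]
Summing along the iterates shows that we can take $R=C\Lambda$. By (\ref{par}),
\[
\Xi\le CB^{11L/2}n^{24}/k^2\to0\qquad\mbox{and}\qquad
B^L(nR)^2/k^2\le Cn/k=o(h).
\]

\textbf{c)} In both cases above $n^2P^2/k\le B^{-L}n^{-4}$. So (\ref{conc}) and
(\ref{lin3}) give $N(u_x)^2\le C\|u_x\|_K^2+CB^{-L}n^{-4}$. Bound $\|u_x\|_K^2$
by (\ref{lin1}), apply (\ref{conc}) and $[u]\le C|u|_1$ to
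$u=\delta_x-\langle\omega\rangle$, and use Lemma \ref{le2}.

\textbf{d)} In c) take $\Psi=\chi((\cdot-X_j)/r)$ and let $\omega$ be the $j$-th
unit vector. By (\ref{incr}) we get $|1-W_j(x)|^2\le C(\alpha+n^{-4})$. \eop

By Markov's inequality $\PROB\{\sum_iY_i^2>n^2\}\le c_1/n$. Thus, under (W) or
(S),
\begin{equation}\label{close}
\sup_{x\in[0,1]^d}|m_n(x)-g_n(x)|\to0\quad\mbox{in probability}.
\end{equation}

\subsection{Proof of Theorem \ref{th1}}

Let $\rho$ be the density of $X$, let $v(x)=\Var\{Y|X=x\}$, and let $\kappa_d$
be the volume of the unit ball. We may assume $V=\int v\,d\mu>0$.

In the \emph{first step of the proof} we select isolated sample points. Let
$\Gamma$ be the set of all $z$ with $1/M\le\rho(z)\le M$ and
\[
\frac12\le\frac{\mu(S_r(z))}{\kappa_d\rho(z)r^d}\le2\qquad(0<r\le1/M).
\]
By Lebesgue's differentiation theorem we can fix $M$ such that
$\int_\Gamma v\,d\mu\ge V/2$. For $z\in\Gamma$ put
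$r(z)=(n\kappa_d\rho(z))^{-1/d}$. These radii lie between
$r_0=(n\kappa_dM)^{-1/d}$ and $M^2r_0$. Since $\beta Ld>1$, we have
$r_0\ge n^\epsilon B^{-L}$ for some $\epsilon>0$. Define
\[
J=\{j\le n\,:\,X_j\in\Gamma\mbox{ and }X_i\notin S_{r(X_j)}(X_j)
\mbox{ for all }i\ne j\}.
\]
Then $\EXP\sum_{j\in J}v(X_j)\ge n(1-2/n)^nV/2\ge nV/16$. The points indexed by
$J$ are $r_0$-separated, so moving one sample point changes $J$ in at most $C_M$
indices. By the Efron--Stein inequality the variance of the sum is $O(n)$. Hence
$\sum_{j\in J}v(X_j)\ge nV/20$ with probability tending to one.

Let $\varepsilon=(Y_j-m(X_j))_{j\in J}$. Split $\varepsilon_j^2$ into
$\min\{\varepsilon_j^2,a\}$ and the remainder. Apply Chebyshev's inequality,
conditionally on the design points, to the first part and Markov's inequality to
the second, and let $a\to\infty$. This shows
\begin{equation}\label{noise}
\|\varepsilon\|^2=\sum_{j\in J}v(X_j)+o_\PROB(n)\ge nV/20-o_\PROB(n).
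\end{equation}

In the \emph{second step of the proof} we bound the weights near these points.
We work on $\G_n$. The sets $I_j=S_{\alpha r(X_j)}(X_j)\cap[0,1]^d$, $j\in J$,
are disjoint and satisfy $\mu(I_j)\ge\alpha^d/(2n)$. Let $x\in I_j$. Lemma
\ref{le6} d) gives $1/2\le W_j(x)\le3/2$. The function
\[
\Psi=\sum_{i\in J\setminus\{j\}}W_i(x)\,\chi\big((\cdot-X_i)/r_0\big)
\]
vanishes at $x$, so $u_x(\Psi)=-\sum_{i\in J\setminus\{j\}}W_i(x)^2$. Lemma
\ref{le6} c), with $\omega$ the $j$-th unit vector, and (\ref{incr}) now yield
$\sum_{i\in J}W_i(x)^2\le C_M$.

In the \emph{third step of the proof} we conclude. For $i,j\in J$ let $Z_j$ and
$A_{ji}$ be the $\mu$-averages over $I_j$ of $g_n-m$ and of $W_i$. Then
\[
Z=A\varepsilon+b,\qquad A_{jj}\ge\frac12,\qquad\sum_{i,j\in J}A_{ji}^2\le C_Mn .
\]
Here $A$ and $b$ are determined by the design points, the initial weights and
the $Y_i$ with $i\notin J$. Given these, the $\varepsilon_j$ are independent and
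centered, with variances at most $c_1$. Computing second moments we get
\[
\sum_{i\ne j}A_{ji}\varepsilon_i\varepsilon_j=O_\PROB(\sqrt n),\qquad
\|A\varepsilon\|=O_\PROB(\sqrt n),\qquad
|b^T\varepsilon|\le O_\PROB(1)\,\|b\| .
\]
Since $\|b\|\le\|Z\|+\|A\varepsilon\|$, it follows that
\[
\|Z\|^2\ge Z^T\varepsilon-\frac{\|\varepsilon\|^2}4
\ge\frac{\|\varepsilon\|^2}4-O_\PROB(\sqrt n)-O_\PROB(1)\,\|Z\| .
\]
By (\ref{noise}), $\|Z\|^2\ge nV/100$ with probability tending to one. In that
case Jensen's inequality gives
\[
\int|g_n-m|^2d\mu\ge\sum_{j\in J}\mu(I_j)Z_j^2\ge\frac{\alpha^dV}{200}.
\]
By (\ref{close}) the theorem holds with $c_3=\alpha^d/400$. \eop

\subsection{Proof of Theorem \ref{th2}}

By (\ref{close}) it suffices to prove both parts for $g_n$. Partition $\R^d$
into cubes of diameter $r$, and let $Q(x)\subseteq S_r(x)$ be the cube which
contains $x$. For $r'\ge r$,
\begin{equation}\label{cover}
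\int\frac{\mu(S_{r'}(x))}{\mu(S_r(x))}\,\mu(dx)\le
\int\frac{\mu(S_{r'}(x))}{\mu(Q(x))}\,\mu(dx)\le C\,(r'/r)^d .
\end{equation}
Indeed, each cube contributes at most the measure of its $r'$-neighborhood, and
each point lies in at most $C(r'/r)^d$ of these neighborhoods.
\medskip

\proofof{ of a)} Put $(X_0,Y_0)=(X,Y)$. We have to show $g_n(X_0)-m(X_0)\to0$ in
probability. Let $\bar\bK=(K(X_i,X_j))_{0\le i,j\le n}$ and
$H=\bar\bK(\bar\bK+\tau^{-1}I)^{-1}$.

In the \emph{first step of the proof} we show that for some $\epsilon>0$
\begin{equation}\label{lev}
\PROB\{H_{00}\le2n^{-\epsilon}\}\to1 .
\end{equation}
Choose $s>\dim\mu$ and $\epsilon>0$ with $s(\beta L+\epsilon)\le1-3\epsilon$,
and put $r=n^{-\epsilon}B^{-L}$. With probability tending to one we have
$\mu(S_r(X_0))\ge n^{3\epsilon-1}$. By (\ref{cover}) the same is true of the
event $\mu(Q(X_0))\ge n^{2\epsilon-1}$, and hence of the event that $Q(X_0)$
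contains at least $n^{2\epsilon}/2$ of the points $X_0,\dots,X_n$.

Fix $q\in\N$ and consider vectors indexed by the points in $Q(X_0)$. Let $\Pi$
be the orthogonal projection onto the vectors of values of polynomials of degree
less than $q$. Its trace is at most $C_q$. Given the cubes into which the points
fall, the points in $Q(X_0)$ are exchangeable. So Markov's inequality gives
$\Pi_{00}\le n^{-\epsilon}$ with probability tending to one.

Let $\omega$ be the column of $\Pi$ with index $0$, extended by zeros, and let
$u=\delta_{X_0}-\sum_{i=0}^n\omega_i\delta_{X_i}$. Then $\|\omega\|^2=\Pi_{00}$
and $|u|_1^2\le n+1$, and $u$ annihilates all polynomials of degree less than
$q$. Taylor's theorem and Lemma \ref{le1} give
$\|u\|_K^2\le C_qn^{1-2\epsilon q}$. If $q$ is large enough, this is at most
$n^{-\epsilon}/\tau$. Now (\ref{lev}) follows from the identity
\[
H_{00}=\min_{\omega\in\R^{n+1}}\Big(\tau\Big\|\delta_{X_0}
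-\sum_{i=0}^n\omega_i\delta_{X_i}\Big\|_K^2+\|\omega\|^2\Big).
\]

In the \emph{second step of the proof} we add $(X_0,Y_0)$ to the sample. Let
$\bar g_0=0$ and
$\bar g_{t+1}=\bar g_t-\eta\sum_{i=0}^n(\bar g_t(X_i)-Y_i)K(X_i,\cdot)$. The
values of $\bar g_{t_n}$ at $X_0,\dots,X_n$ are obtained by applying
$U=I-(I-\eta\bar\bK)^{t_n}$ to the responses. In the order of symmetric matrices
$0\le U\le I$ and $U\le2H$. Write $\mathbf m=(m(X_i))_{0\le i\le n}$. By
exchangeability,
\[
\EXP|\bar g_{t_n}(X_0)-m(X_0)|^2\le
\frac{\EXP\|(I-U)\mathbf m\|^2}{n+1}+2c_1\EXP H_{00}.
\]
The last term tends to zero by (\ref{lev}) and $H_{00}\le1$. To show that the
first term tends to zero we may assume that $m$ is smooth with compact support,
because such functions are dense in $L_2(\mu)$ and $I-U$ is a contraction. Let
$u=\sum_{i=0}^ny_i\delta_{X_i}$ with $y=(I-U)^2\mathbf m$. Then
$\|u\|_K^2\le\|\mathbf m\|^2/\tau$ and $|u|_1\le C_mn$. On the event of Lemma
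\ref{le3} this gives $N(u)\le1$, and Lemma \ref{le2} with $r=1$ yields
\[
\|(I-U)\mathbf m\|^2=u(m)\le C_m .
\]
Outside this event the left-hand side is at most $C_mn$. Hence
$\bar g_{t_n}(X_0)-m(X_0)\to0$ in probability.

In the \emph{third step of the proof} we remove the added observation. Let
$\Sigma=\sum_{i=1}^n\Phi(X_i)\Phi(X_i)^T$. Subtracting the two recursions gives
\[
g_n(X_0)-\bar g_{t_n}(X_0)=\sum_{t<t_n}
\eta\,\Phi(X_0)^T(I-\eta\Sigma)^t\Phi(X_0)\cdot
\big(\bar g_{t_n-1-t}(X_0)-Y_0\big).
\]
For $t<t_n$ and $0\le\eta z\le1$ we have
$\eta(z+1/\tau)(1-\eta z)^t\le2/(t+1)$. By the Sherman--Morrison formula,
$\Phi(X_0)^T(\Sigma+\tau^{-1}I)^{-1}\Phi(X_0)=H_{00}/(1-H_{00})$. Therefore
\[
|g_n(X_0)-\bar g_{t_n}(X_0)|\le\frac{2H_{00}}{1-H_{00}}
\sum_{t<t_n}\frac{|\bar g_{t_n-1-t}(X_0)-Y_0|}{t+1}.
\]
The norm of the residual vector does not increase with $t$, so exchangeability
gives $\EXP|\bar g_t(X_0)-Y_0|^2\le c_1$. The sum is thus $O_\PROB(\log n)$, and
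(\ref{lev}) completes the proof. \eop

\proofof{ of b)} In the \emph{first step of the proof} we reduce the assertion
to a property of the design. Choose $1/(\beta L)<s'<s<\dim\mu$. The function
\[
b(z)=\inf_{a\in\R}\EXP\big\{\min\{1,|Y-a|^2/4\}\,\big|\,X=z\big\}
\]
is positive $\mu$-almost everywhere, since the conditional distribution of $Y$
is not degenerate. By the definition of $\dim\mu$ there are $b_0,\kappa>0$ and
arbitrarily small $r$ such that
\[
\Gamma=\{z\,:\,b(z)\ge b_0,\ \mu(S_r(z))<r^s\}
\qquad\mbox{satisfies}\qquad\mu(\Gamma)\ge\kappa .
\]
Fix such an $r$. With $\alpha$ from Lemma \ref{le6} put
\[
T=\log(1/r),\qquad l^*=\lceil T/\log(1/\alpha)\rceil,\qquad
p_l(z)=\mu(S_{\alpha^l}(z)).
\]
For $j\le n$ and $0\le l\le l^*$ let $E_{j,l}$ be the event that $X_j\in\Gamma$,
that $\alpha^{l+2}<\|X-X_j\|\le\alpha^{l+1}$, and that
$X_i\notin S_{\alpha^l}(X_j)$ for all $i\ne j$. On this event $X_j$ is the
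unique nearest neighbor of $X$. So the events are disjoint, and their union has
probability
\[
\pi_n=n\int_\Gamma\sum_{l=0}^{l^*}(p_{l+1}-p_{l+2})(1-p_l)^{n-1}d\mu .
\]
Let $n\ge r^{-s'}$. Then $\alpha^l\ge\alpha n^{-1/s'}\ge n^\epsilon B^{-L}$ for
all $l\le l^*$, with a fixed $\epsilon>0$. By Lemma \ref{le6} d), $W_j(X)\ge1/2$
on $E_{j,l}\cap\G_n$. Integrating first over $Y_j$ on this event we get
\[
\EXP\min\{1,|g_n(X)-m(X)|^2\}\ge b_0\big(\pi_n-\PROB(\G_n^c)\big).
\]
It remains to find $n\ge r^{-s'}$ for which $\pi_n$ is at least a positive
constant that does not depend on $r$.

In the \emph{second step of the proof} we find this $n$ by averaging. Put
$q_l=\log(1/p_l)$ and $\Delta_l=q_{l+1}-q_l\ge0$. If $q_l\in[s'T,sT]$, then
$[1/p_l,2/p_l]\subseteq[r^{-s'},2r^{-s}]$, and the sum of $(1-p_l)^{n-1}$ over
the integers in the first interval is at least $c/p_l$. Hence
\begin{equation}\label{avg}
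\sum_{r^{-s'}\le n\le2r^{-s}}\frac{\pi_n}n\ge
c\int_\Gamma\ \sum_{l\le l^*:\,q_l\in[s'T,sT]}
e^{-\Delta_l}(1-e^{-\Delta_{l+1}})\,d\mu .
\end{equation}
Let $M\ge1$, and call $l$ regular at $z$ if $\Delta_l(z)\le M$ and
$\Delta_{l+1}(z)\le M$. On $\Gamma$ the intervals $[q_{l+1},q_{l+2}]$,
$0\le l\le l^*$, cover $[q_1,sT]$. If $l$ is regular and its interval meets
$[s'T+2M,sT]$, then $l$ occurs in (\ref{avg}) and contributes at least
$c_M\Delta_{l+1}$, that is, $c_M$ times the length of the interval. The
intervals of the indices which are not regular have total length at most
$2\sum_{l\le l^*+1}\Delta_l1_{\{\Delta_l>M\}}$. So the integrand in (\ref{avg})
is at least
\[
c_M\Big((s-s')T-2M-q_1-2\sum_{l\le l^*+1}\Delta_l1_{\{\Delta_l>M\}}\Big).
\]
By (\ref{cover}), $\int e^{q_1}d\mu\le C$ and $\int e^{\Delta_l}d\mu\le C$.
Consequently $\int\Delta_l1_{\{\Delta_l>M\}}d\mu\le CMe^{-M}$, and the
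right-hand side of (\ref{avg}) is at least
\[
c_M\big(\kappa(s-s')T-2M-C-CTMe^{-M}\big).
\]
Fix $M$ so large that $CMe^{-M}\le\kappa(s-s')/2$. For small $r$ the last
expression is then at least a positive constant times $T$. The sum of $1/n$ over
the range in (\ref{avg}) is $O(T)$, so this range contains an $n$ as required.
\eop

\subsection{Proof of Theorem \ref{th3}}

We identify $z\in[0,1]$ with $(z,0,\dots,0)$. For $i\ge1$ put
$\Delta_i=2^{-i(\beta L+1/2)}$, and let $\mu$ give mass $2^{-i}/3$ to each point
of the triple
\[
z_{i,0}=\frac1{i+1},\qquad z_{i,1}=z_{i,0}+2^{-i}\Delta_i,\qquad
z_{i,2}=z_{i,0}+\Delta_i .
\]
Since $\Delta_i\le2^{-3i/2}$, any two of the first $i$ triples are at least
$1/(4i(i+1))$ apart. Let $Y$ be uniform on $\{-1,1\}$ and independent of $X$.

Given $n$, choose $i$ with $n\le M:=2^i<2n$. Put $\Delta=\Delta_i$ and
$r=M\Delta=M^{1/2-\beta L}$. Then $n^{1/4}B^{-L}\le r\le n^{-1/2}$, so $r$ is
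smaller than the distances between the first $i$ triples. Let $\mathcal A_n$ be
the event that $z_{i,0}$ and $z_{i,1}$ each occur exactly once in the sample and
that all other sample points belong to the first $i-1$ triples. Then
\[
\PROB(\mathcal A_n)=n(n-1)(3M)^{-2}(1-2/M)^{n-2}\ge c .
\]

In the \emph{first step of the proof} we show $\mathcal A_n\subseteq\C_n$. Let
$u$ be supported on the first $i$ triples, and let $z,z',z''$ be the points of
one of them, in any order. The function
\[
\Psi(x)=\chi\Big(\frac{x-z}r\Big)\cdot\frac{x^{(1)}-z'}{z-z'}\cdot
\frac{x^{(1)}-z''}{z-z''}
\]
satisfies $u(\Psi)=u(\{z\})$. Both numbers $r/|z-z'|$ and $r/|z-z''|$ are at
most $M^2$, and one of them is at most $2M$. So $\Psi$ has the form (\ref{test})
with one summand, with $\gamma_1=M^3$, and with a set $\mathcal X$ which does
not depend on $n$. Applying Lemma \ref{le2} to each of the $3i$ points we get
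\[
|u|_1^2\le Ci^2M^6r^{-1}N(u)^2=o(\Lambda)\cdot N(u)^2 .
\]
Since $\Lambda\vartheta^2\to0$, this implies (\ref{cond}). By Lemma \ref{le3} we
conclude $\PROB(\mathcal A_n\cap\G_n)\ge c$.

In the \emph{second step of the proof} we show that on $\mathcal A_n\cap\G_n$
the estimate extrapolates to the unobserved point $x=z_{i,2}$. Let
$X_j=z_{i,1}$, and choose $\omega$ with two nonzero components such that
$\langle\omega\rangle=(1-M)\delta_{z_{i,0}}+M\delta_{z_{i,1}}$. The measure
$\delta_x-\langle\omega\rangle$ annihilates affine functions. Taylor's formula
at $z_{i,0}$ with integral remainder, Minkowski's inequality and (\ref{incr})
give
\[
\|\delta_x-\langle\omega\rangle\|_*
\le C\big(\Delta^2+M(\Delta/M)^2\big)B^{3L/2}\le C\Delta^2B^{3L/2}.
\]
For $\Psi(z)=\chi((z-z_{i,0})/r)\cdot(z^{(1)}-z_{i,0})/r$ we have
$u_x(\Psi)=(1-W_j(x)/M)\Delta/r$. Hence Lemma \ref{le6} c) yields
\[
\Big(1-\frac{W_j(x)}M\Big)^2\le\frac{Cr}{\Delta^2}
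\Big(\Delta^4B^{3L}+\frac{M^2}{B^Ln^4}\Big)=O(n^{-1/2}),
\]
and so $W_j(x)\ge M/2$.

In the \emph{third step of the proof} we integrate over the responses. They are
independent random signs. So on $\mathcal A_n\cap\G_n$ the conditional
expectation of $g_n(x)^2$, given the design points and the initial weights, is
at least $W_j(x)^2\ge M^2/4$. By Lemma \ref{le6} b) we have
$m_n(x)^2\ge g_n(x)^2/2-1$ on this event. Since $m=0$ and $\mu(\{x\})=1/(3M)$,
\[
\EXP\int|m_n-m|^2d\mu\ge\PROB(\mathcal A_n\cap\G_n)\cdot\frac1{3M}
\Big(\frac{M^2}8-1\Big)\ge c_4\cdot n .
\]
\eop

\end{document}
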